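\documentclass[pra,a4paper,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GE}{\Gamma_{\mathrm E}}

\begin{document}

\title{Switching rate of a two-photon driven Kerr resonator beyond the potential-barrier approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Liouvillian gap of a two-photon driven Kerr resonator with detuning, two-photon dissipation and single-photon loss. The gap is inversely proportional to the normalization constant of the stationary $P$-distribution, with an elementary coefficient. We prove that this expression, including its prefactor, becomes exact at large photon number. It holds uniformly from detunings much smaller than the nonlinearity to detunings comparable with the drive. The Kramers rate and the second-order perturbative rates are its two limits. In between, the Kramers rate acquires a factor given by a gamma function of one complex parameter. For strong Kerr nonlinearity, this factor determines the positions and depths of the resonant dips of the switching rate. For a dissipative cat qubit, it gives the bit-flip rate to all orders in the single-photon loss, where only an upper bound had been proved. Without single-photon loss the slow eigenvalue is complex, and we also obtain its imaginary part.
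\end{abstract}

\maketitle

\section{Introduction}

A resonator pumped by photon pairs can store a qubit in two oscillatory states of opposite phase. These states can be confined by two-photon dissipation \cite{Mirrahimi,Leghtas}, by Kerr nonlinearity \cite{Puri}, or by both, in which case a finite detuning can improve the qubit \cite{Gravina}. Quantum fluctuations cause rare switching between the two states. The rate of this process sets the bit-flip time and is exponentially small in the photon number.

Three analytical methods have been applied to this rate. Second-order perturbation theory gives both the exponent and the prefactor, for zero Kerr nonlinearity and weak detuning or loss \cite{Dubovitskii}. Instanton calculations give the exponent for general parameters, but not the prefactor \cite{Thompson,Carde,MPK}. A related conjecture links the gap to the exact steady state \cite{Noachtar}. The third method applies Kramers theory to the complex $P$-distribution \cite{Kinsler,Sun}. With it, Mylnikov, Potashin, Ukhtary and Sokolovskii \cite{Mylnikov} obtained a closed expression for detunings much larger than the nonlinearity. That expression has the wrong prefactor at small detuning, where they guessed a separate formula. It also misses the resonant dips seen in their numerical data. Moreover, the diffusion matrix is complex, so the classical Eyring--Kramers theorems do not apply. The only rigorous estimate known to us is the recent one of Liang and Robin \cite{Liang}. It is an exponentially small upper bound for zero detuning, zero Kerr nonlinearity and sufficiently weak single-photon loss.

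Here we derive one expression that covers these regimes, and we prove that its relative error vanishes at large photon number. We cut the stationary $P$-distribution in half on a spiral contour. This produces a metastable state whose time derivative is an explicit one-dimensional integral. The integral is then evaluated with bounds that use the positivity of the density matrix, so no probabilistic reading of the $P$-distribution is needed.

The result, Eq.~\eqref{main}, contains the Kramers rate of Ref.~\cite{Mylnikov} and the second-order rates of Ref.~\cite{Dubovitskii} as limits. It proves the guessed small-detuning formula and fixes its range of validity. It also describes the dips, and it replaces the bound of Ref.~\cite{Liang} by the exact asymptotics at any fixed loss rate.

\section{The Model}

In the rotating frame the resonator has the Hamiltonian
\begin{equation}
H=-\Delta a^\dagger a+\frac U2a^{\dagger2}a^2+\frac{iG}{2}\left(a^{\dagger2}-a^2\right),
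\end{equation}
where $\Delta$ is the detuning, $U$ is the Kerr constant and $G>0$ is the pump rate. The density matrix obeys
\begin{equation}\label{master}
\partial_t\rho=\cL\rho=-i[H,\rho]+\frac\eta2\mathcal D_{a^2}(\rho)+\frac\gamma2\mathcal D_a(\rho),
\end{equation}
with $\mathcal D_O(\rho)=2O\rho O^\dagger-O^\dagger O\rho-\rho O^\dagger O$. Here $\eta$ and $\gamma$ are the two-photon and single-photon loss rates. The model of Ref.~\cite{Mylnikov} has $\gamma=0$. We introduce
\begin{equation}
\kappa_1=\frac\gamma2-i\Delta,\qquad \kappa_2=\eta+iU=|\kappa_2|e^{i\theta},\qquad
N=\frac{G}{|\kappa_2|},\qquad s=\frac{\kappa_1}{\kappa_2}.
\end{equation}
The large parameter is $N$. We fix an arbitrarily small $\delta>0$ and an arbitrarily large $M\ge2$, and consider all parameters that satisfy
\begin{equation}\label{range}
\eta\ge\delta|\kappa_2|,\qquad N^{-M}\le\frac{|\kappa_1|}{G}\le1-\delta,\qquad
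\gamma=0\ \text{ or }\ \gamma\ge GN^{-M}.
\end{equation}
Thus $|s|$ may be small, of order one, or of order $N$. The sign $\simeq$ means that the ratio of the two sides tends to one as $N\to\infty$.

Equation~\eqref{master} is well posed by the following result \cite{Gondolf}. Suppose that a Lindbladian is polynomial in $a,a^\dagger$ and satisfies $\cL^\dagger(\hat n+1)^k\le C_k(\hat n+1)^k$ for all $k$, where $\hat n=a^\dagger a$. Then its closure from finite Fock matrices generates a completely positive, trace-preserving semigroup that keeps finite moments finite. The condition holds here because losses lower $\hat n$ and the pump is quadratic.

In addition, $\partial_t\langle\hat n\rangle\le G(2\langle\hat n\rangle+1)-2\eta\langle\hat n\rangle(\langle\hat n\rangle-1)$. This bounds $\langle\hat n\rangle$ at any $t>0$ independently of the initial state. Hence $e^{t\cL}$ is compact on trace-class operators, and the spectrum of $\cL$ consists of isolated eigenvalues of finite multiplicity. As in Ref.~\cite{Mylnikov}, the switching rate $\Gamma$ is the smallest value of $-\re\lambda$ among the nonzero eigenvalues. The bit-flip rate of Refs.~\cite{Dubovitskii,Liang} is $\Gamma/2$.

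\section{The Semiclassical theory}

Without fluctuations the field amplitude obeys
\begin{equation}\label{mf}
\partial_t\alpha=G\alpha^*-\kappa_1\alpha-\kappa_2|\alpha|^2\alpha .
\end{equation}
A nonzero fixed point with $|\alpha|^2=n_0$ requires $|n_0+s|=N$. Since $|s|<N$, there is exactly one positive root. The stable points are $\pm\alpha_0$, where
\begin{equation}\label{fixed}
n_0+s=Ne^{i\chi},\qquad \chi=\arcsin\frac{\im s}{N},\qquad \alpha_0=\sqrt{n_0}\,e^{-i(\theta+\chi)/2}.
\end{equation}
The origin is a saddle. Let $\Delta=G\sin\varphi$ with $|\varphi|<\pi/2$, and define the quadratures $q=2\re(e^{i\varphi/2}\alpha)$ and $p=2\im(e^{-i\varphi/2}\alpha)$. Near the origin
\begin{equation}\label{saddle}
\partial_tq=\Lambda_+q,\qquad \partial_tp=-\Lambda_-p,\qquad \Lambda_\pm=\sqrt{G^2-\Delta^2}\mp\frac\gamma2 .
\end{equation}
The global phase portrait is described in Appendix~\ref{AppA}.

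\section{The flux theory}

\subsection{P representation}

We describe a bounded operator $X$ by its normally ordered symbol $f(\alpha,\beta)=\bra{\beta^*}X\ket\alpha/\braket{\beta^*|\alpha}$. This is an entire function with
\begin{equation}\label{symbound}
|f(\alpha,\beta)|\le\|X\|\,e^{|\alpha-\beta^*|^2/2}.
\end{equation}
The products $Xa$, $Xa^\dagger$, $a^\dagger X$ and $aX$ have the symbols $\alpha f$, $(\beta+\partial_\alpha)f$, $\beta f$ and $(\alpha+\partial_\beta)f$. In the variables $x=\alpha\sqrt{\kappa_2/G}$ and $y=\beta\sqrt{\kappa_2^*/G}$, these rules give
\begin{equation}\label{div}
P\,\cL^\dagger f=\frac{\kappa_2}{2}\partial_x\!\left[(1-x^2)P\,\partial_xf\right]
+\frac{\kappa_2^*}{2}\partial_y\!\left[(1-y^2)P\,\partial_yf\right],
\end{equation}
where
\begin{equation}
P(x,y)=(1-x^2)^{s-1}(1-y^2)^{s^*-1}e^{2Nxy}
\end{equation}
is the known stationary complex $P$-distribution \cite{Drummond,Bartolo}.

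For $\re s\le0$ this function is not integrable on $[-1,1]^2$. We therefore approach the points $x=\pm1$ along spirals:
\begin{equation}\label{contour}
x(\tau)=\sgn(\tau)\sqrt{1-e^{-u\tau^2}},\qquad
d\mu(\tau)=(1-x^2)^{s-1}dx=e^{-su\tau^2}\frac{u\tau}{x(\tau)}\,d\tau .
\end{equation}
Here $\tau$ is real, $|u|=1$, $\re u>0$ and $b=\re(us)>0$. A suitable $u$ is chosen in Appendix~\ref{AppB}. We also set $y=x(\tau')^*$ and $\alpha_\tau=x(\tau)\sqrt{G/\kappa_2}$. The integral of $P$ over all $\tau,\tau'$ is
\begin{equation}\label{Z}
Z=\pi\left|\frac{\GE(s)}{\GE(s+\frac12)}\right|^2
{}_1F_2\!\left(\tfrac12;\,s+\tfrac12,\,s^*+\tfrac12;\,N^2\right),
\end{equation}
where $\GE$ is the Euler gamma function.

Following the flux-over-population idea of classical rate theory \cite{Hanggi}, we keep half of the stationary state:
\begin{equation}\label{half}
\varrho=\frac2Z\iint_{\tau+\tau'>0}d\mu(\tau)\,d\mu(\tau')^*\,e^{2\alpha_\tau\alpha_{\tau'}^*}
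\frac{\ket{\alpha_\tau}\bra{\alpha_{\tau'}}}{\braket{\alpha_{\tau'}|\alpha_\tau}} .
\end{equation}
The measure $d\mu$ is even, so $\Tr\varrho=1$. We now integrate Eq.~\eqref{div} over the same half-plane. The boundary terms at infinity vanish because $b>0$, and only the line $\tau'=-\tau$ contributes. With $\xi=\sqrt N\tau$, $\bar b=b/N$ and $\zeta=e^{-i\theta/2}\sqrt u$, we obtain the exact identity
\begin{equation}\label{flux}
\Tr(X\cL\varrho)=-\frac{|\kappa_2|}{Z}J[X],\qquad
J[X]=\int_{-\infty}^\infty\!\xi\,d\xi\,e^{-2\bar b\xi^2-2|\alpha|^2}
\left[\frac{\zeta^{*2}}{\alpha^*}\partial_\alpha f+\frac{\zeta^2}{\alpha}\partial_\beta f\right],
\end{equation}
where $\alpha=\alpha_\tau$ and $\beta=-\alpha_\tau^*$. For an eigenoperator, $\cL^\dagger X=\lambda X$, it becomes
\begin{equation}\label{exact}
\lambda\Tr(\varrho X)=-|\kappa_2|\,J[X]/Z .
\end{equation}
All of the exponential smallness is now in the known constant $Z$. It is therefore enough to know $X$ to power-law accuracy.

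The slow eigenoperator records which stable point the system will reach, and it equals $\pm1$ near $\pm\alpha_0$. Appendices~\ref{AppC} and \ref{AppD} establish its existence and count the slow eigenvalues. Appendix~\ref{AppE} finds its shape near the saddle and evaluates $J[X]$. Together they prove our main result.

\emph{For large $N$, the eigenvalues of $\cL$ with $\re\lambda\ge-GN^{-M}$, counted with multiplicity, are $0,-\Gamma$ if $\gamma>0$, and $0,0,-\Gamma\pm i\Omega$ if $\gamma=0$. Uniformly in the range \eqref{range},}
\begin{equation}\label{main}
\boxed{\ \Gamma\simeq\frac{2|\kappa_2|}{Z}\sqrt{\frac{\Lambda_+}{\Lambda_-}}\ }
\end{equation}
\emph{and, for $\gamma=0$,}
\begin{equation}\label{Omega}
\Omega\simeq\frac{\sqrt{G^2-\Delta^2}}{|\Delta|}\,\Gamma .
\end{equation}

For $\gamma=0$ the rate is simply $2|\kappa_2|/Z$. Summing the hypergeometric series by Laplace's method (Appendix~\ref{AppB}) gives an equivalent form, valid in the same range:
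\begin{equation}\label{explicit}
\Gamma\simeq4|\kappa_2|\sqrt{\frac{\Lambda_+}{\Lambda_-}\frac{n_0\cos\chi}{N}}\;
\frac{N^{2\re s}}{|\GE(s)|^2}\;e^{-2N(\cos\chi+\chi\sin\chi)} .
\end{equation}
When $|s|\ll\sqrt N$, this reduces to
\begin{equation}\label{cat}
\Gamma\simeq\frac{4|\kappa_2|}{|\GE(s)|^2}\,N^{2\re s}e^{-2N}.
\end{equation}

To compare with Kramers theory, we separate the Stirling approximation from $\GE(s)$. Equation~\eqref{explicit} then reads
\begin{equation}\label{factor}
\Gamma\simeq\mathcal T(s)\,Be^{-\delta\Phi},\qquad
\mathcal T(s)=2\pi\left|\frac{s^{s-1/2}e^{-s}}{\GE(s)}\right|^2,
\end{equation}
where
\begin{equation}
B=\frac{2|\kappa_1|}{\pi}\sqrt{\frac{\Lambda_+}{\Lambda_-}\frac{n_0\cos\chi}{N}},\qquad
\delta\Phi=2n_0+2(\chi-\arg s)\im s+2\ln\!\left(\frac{|s|}{N}\right)\re s .
\end{equation}
For $\gamma=0$ we have $s=-\Delta(U+i\eta)/|\kappa_2|^2$ and $G|\kappa_2|\cos\chi=\sqrt{G^2|\kappa_2|^2-\Delta^2\eta^2}$. With these substitutions $B$ and $\delta\Phi$ are exactly the prefactor and the barrier of Ref.~\cite{Mylnikov}. Since $\mathcal T\to1$ for $|s|\to\infty$, their formula is proved in the regime for which it was proposed. The factor $\mathcal T$ is the correction needed outside that regime.

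\subsection{Dissipative cat qubit}

Consider first $U=\gamma=0$, so that $s=-i\Delta/\eta$. The identity $|\GE(iy)|^2=\pi/(y\sinh\pi y)$ gives $\mathcal T=1-e^{-2\pi|\Delta|/\eta}$. Therefore
\begin{equation}\label{U0}
\Gamma\simeq\frac{2|\Delta|}{\pi G}\sqrt{G^2-\Delta^2}\left(1-e^{-2\pi|\Delta|/\eta}\right)
\exp\left[-\frac2\eta\left(\sqrt{G^2-\Delta^2}-|\Delta|\arccos\frac{|\Delta|}{G}\right)\right].
\end{equation}
For $|\Delta|\ll\eta$ this becomes $(4\Delta^2/\eta)e^{-2G/\eta}$. It agrees with the perturbative rate of Ref.~\cite{Dubovitskii}, including the numerical coefficient.

Next let $U=\Delta=0$, with $\gamma/\eta$ fixed and positive. This is the model of Ref.~\cite{Liang}, with cat size $N$. Equation~\eqref{cat} gives
\begin{equation}\label{loss}
\Gamma\simeq\frac{\gamma^2}{\eta}\,e^{-2N}\,\frac{N^{\gamma/\eta}}{\GE(1+\gamma/2\eta)^2}.
\end{equation}
The factor $(\gamma^2/\eta)e^{-2N}$ is the second-order rate of Ref.~\cite{Dubovitskii}, which is a second independent check. That work asked whether higher orders can greatly increase the rate. For single-photon loss their combined effect is the last factor of Eq.~\eqref{loss}. It grows only as a power of the cat size.

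\subsection{Kerr nonlinearity and resonant dips}

For $\gamma=0$, any $U$, and $|\Delta|\ll|\kappa_2|$, Eq.~\eqref{cat} becomes
\begin{equation}
\Gamma\simeq\frac{4\Delta^2}{|\kappa_2|}\,e^{-2N}\,N^{-2\Delta U/|\kappa_2|^2}.
\end{equation}
Without the last factor, this is the formula guessed in Ref.~\cite{Mylnikov}. The guess is therefore correct when $|\Delta U|\ln N\ll|\kappa_2|^2$.

At larger detuning the gamma function produces oscillations. By the reflection formula,
\begin{equation}\label{reflect}
\frac1{|\GE(s)|^2}=\frac{|\GE(1-s)|^2}{\pi^2}\left[\sin^2(\pi\re s)+\sinh^2(\pi\im s)\right].
\end{equation}
For $\re s<0$, the oscillating term vanishes at the detunings
\begin{equation}
\Delta_m=\frac{m|\kappa_2|^2+\gamma\eta/2}{U},\qquad m=1,2,\dots,
\end{equation}
where $s=-m-iy_m$ with $y_m=(m\eta+\gamma/2)/U$. For fixed $m$ and $y_m$, the rate at these points is
\begin{equation}\label{dips}
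\Gamma(\Delta_m)\simeq\frac{4|\kappa_2|}{\pi}\,y_m\sinh(\pi y_m)\,e^{-2N}\prod_{l=1}^m\frac{l^2+y_m^2}{N^2}.
\end{equation}
The bracket in Eq.~\eqref{reflect} lies below its upper envelope $\cosh^2(\pi\im s)$ by the factor $\tanh^2(\pi y_m)$. Pronounced dips thus occur while $\pi(m\eta+\gamma/2)\ll|U|$, and then $\Delta_m\approx mU$. These are the positions reported numerically in Ref.~\cite{Mylnikov}. They are also the points where tunneling is known to cancel in the lossless oscillator \cite{Marthaler,Venkatraman}.

\subsection{Precession of the qubit}

Without single-photon loss, the qubit precesses as well as decays. Thompson and Kamenev \cite{Thompson} found numerically that the two effects have different prefactors. Equation~\eqref{Omega} shows that their ratio is independent of both $U$ and $\eta$. Precession is faster than decay for $|\Delta|<G/\sqrt2$. In that region it is $\Omega$, rather than $\Gamma$, that sets the time for which an uncorrected qubit stays in one well.

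\section{Conclusion}

We have expressed the gap of the two-photon driven Kerr resonator through the normalization constant of its stationary $P$-distribution, and proved that the expression is asymptotically exact. It joins the perturbative and Kramers regimes, includes single-photon loss, and gives the resonant dips and the precession frequency.

The proof shows that the relative error vanishes, but it gives no numerical bound at a given $N$. It does not cover the critical region $|\kappa_1|\approx G$, the region $|\kappa_1|>G$, the limit $\eta/|\kappa_2|\to0$, or perturbations smaller than every power of $1/N$. Dephasing and thermal photons destroy the form \eqref{div} and would need a different method.

\appendix

\section{THE SEMICLASSICAL FLOW}\label{AppA}

In all appendices $G=1$. The positive constants $c,C$ do not depend on $N$. A uniform limit follows if every sequence of parameters has a subsequence along which it holds. We may therefore assume that $\kappa_1$, $\theta$ and $u$ converge as $N\to\infty$, and that $\gamma$ is either always zero or always positive.

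In terms of $z=\alpha/\sqrt N$, Eq.~\eqref{mf} is
\begin{equation}
\partial_tz=A(z)=z^*-\kappa_1z-e^{i\theta}|z|^2z .
\end{equation}
Denote its flow by $S_t$. Outside a fixed radius $r_0>1$, the radial velocity is below $-c|z|^3$. The Jacobian at $z_0=\alpha_0/\sqrt N$ has trace $-\gamma-4\eta n_0$ and determinant $4(n_0/N)\cos\chi$. Since $\delta N\le n_0\le2N$, the points $\pm z_0$ are uniformly stable. There is thus a positive quadratic form $E$ in $z-z_0$ with $A\cdot\nabla E\le-cE$ near $z_0$. The saddle is uniformly hyperbolic, because $\Lambda_+\Lambda_-=1-|\kappa_1|^2\ge\delta$.

The divergence $-\gamma-4|z|^2\cos\theta$ is negative for $z\ne0$. This excludes periodic orbits and homoclinic loops. By the Poincar\'e--Bendixson theorem, every orbit tends to a fixed point, and every nonconstant orbit that tends to the saddle is unbounded in the past.

The branch of the unstable manifold with $q>0$ ends at a stable point. Which one it reaches is locally constant on the connected parameter set. For $\Delta=U=0$ it reaches $z_0$, so it always does. Consequently, if $K$ is a compact subset of the half-plane $q>0$, then $\ell K$ lies in the basin of $z_0$ for small $\ell>0$.

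Finally, for $\kappa_1=0$ one finds $\partial_t\ln|1-x^2|=-2|x|^2\cos\theta$. In this case the basin of $z_0$ contains the lemniscate lobe
\begin{equation}\label{lobe}
|1-x^2|<1,\qquad\re x>0 .
\end{equation}
The half $\tau>0$ of the contour \eqref{contour} always lies in this lobe.

\section{PROPERTIES OF THE METASTABLE STATE}\label{AppB}

\emph{The contour.} Let $d$ be the distance from $s$ to the negative real half-axis. Since $|\arg s|\le\pi/2+|\theta|$, we have $d\ge\delta|s|$. The maximum of $\re(us)$ over $|u|=1$, $\re u\ge0$ equals $d$. Turning the maximizer toward $1$ by an angle of at most $\delta/10$, we obtain $u$ with
\begin{equation}\label{uchoice}
\re u\ge c,\qquad b\ge0.9\,d\ge cN^{1-M}.
\end{equation}
On the contour, $c\min(1,|\tau|)\le|x(\tau)|\le|\tau|$.

\emph{The normalization.} The substitution $v=u\tau^2$ gives a beta integral:
\begin{equation}
I_j=\int_0^\infty x^j\,d\mu=\frac12\int_0^{u\infty}e^{-sv}(1-e^{-v})^{(j-1)/2}dv
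=\frac{\GE(\frac{j+1}2)\GE(s)}{2\,\GE(s+\frac{j+1}2)} .
\end{equation}
Put $w_j=(2N)^j|I_j|^2/j!$. Expanding $e^{2Nxy}$, we find
\begin{equation}\label{series}
Z=4\sum_{k\ge0}w_{2k}=|\GE(s)|^2\sum_{k\ge0}\frac{\sqrt\pi\,\GE(k+\frac12)}{k!}\,\frac{N^{2k}}{|\GE(s+k+\frac12)|^2},
\end{equation}
which is Eq.~\eqref{Z}. The weights satisfy
\begin{equation}
\frac{w_{j+2}}{w_j}=\frac{j+1}{j+2}\,\frac{N^2}{|s+\frac{j+1}2|^2}.
\end{equation}
The convex function $|s+k|$ starts at or below $(1-\delta)N$ and crosses $N$ at $k=n_0$. So for any $\epsilon>0$, the terms with $|j-2n_0|>\epsilon N$ carry an exponentially small fraction of the sum.

Near $k=n_0$, Stirling's formula turns the summand of Eq.~\eqref{series} into $e^{F(k)}/(2\sqrt{\pi k})$, where $F(k)=2k\ln N-2\re[(s+k)\ln(s+k)-s-k]$. At $k=n_0$ we have $F'=0$ and $F''=-2\cos\chi/N$. Laplace's method gives
\begin{equation}
Z\simeq\frac{|\GE(s)|^2}{2}\sqrt{\frac{N}{n_0\cos\chi}}\;N^{-2\re s}\,e^{2N(\cos\chi+\chi\sin\chi)},
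\end{equation}
so Eqs.~\eqref{main} and \eqref{explicit} are equivalent.

We also need a lower bound on $Z$. Let $k_0=\max(0,-\re s)$ and $r=d/N\le1-\delta$. Then $|s+k|<N$ for $0\le k\le k_0$, and $|s+k|\le d+k-k_0$ for $k\ge k_0$. Keeping only the term $k=\lfloor k_0+N-d\rfloor$ gives
\begin{equation}\label{Zlow}
\ln Z\ge2N(1-r+r\ln r)-C\ln N\ge\max(0,N-2b)+cN .
\end{equation}
In the last step we used $2(1-r+r\ln r)-(1-1.8r)\ge0.8-2/e>0$.

\emph{Almost stationarity.} By Eq.~\eqref{symbound} and Cauchy's estimate, $e^{-2|\alpha|^2}|\nabla f|\le C(1+|\alpha|)\|X\|$ at $\beta=-\alpha^*$. Hence $|J[X]|\le N^C\|X\|$. Equations~\eqref{flux} and \eqref{Zlow} then give the trace-norm bound
\begin{equation}\label{quasi}
\|\cL\varrho\|_1\le e^{-cN}.
\end{equation}

\emph{Almost positivity.} The quadrant $\tau,\tau'>0$ contributes to Eq.~\eqref{half} the positive operator $(2/Z)\Tr_2\ket\Psi\bra\Psi$, where
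\begin{equation}\label{Psi}
\ket\Psi=\int_0^\infty d\mu(\tau)\,e^{|\alpha_\tau|^2}\ket{\alpha_\tau}\otimes\ket{\alpha_\tau}.
\end{equation}
This vector is one half of the two-mode purification of the steady state used in Ref.~\cite{Roberts}.

In the rest of the half-plane, $\tau$ and $\tau'$ have opposite signs. There the operator multiplying the measures has trace norm $\exp[N|x(|\tau|)-x(|\tau'|)|^2/2]$. The lobe \eqref{lobe} lies in the sector $|\arg x|<\pi/4$ and in a disc of diameter $\sqrt2$. Therefore
\begin{equation}
|x(|\tau|)-x(|\tau'|)|^2\le\min(2,\tau^2+\tau'^2).
\end{equation}
The measures supply the factor $e^{-b(\tau^2+\tau'^2)}$, so this part of the integral is at most $N^Ce^{\max(0,N-2b)}$. By Eq.~\eqref{Zlow}, $\varrho$ is within $e^{-cN}$ of the density matrix $\varrho_0=\Tr_2\ket\Psi\bra\Psi/\|\Psi\|^2$.

\emph{Localization.} Let $x_0=\sqrt{n_0/(n_0+s)}$. The same expansion as above gives
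\begin{equation}\label{local}
\Tr\left[\varrho_0(a-\alpha_0)^\dagger(a-\alpha_0)\right]
=N\,\frac{\sum_jw_j|I_{j+1}/I_j-x_0|^2}{\sum_jw_j}=o(N).
\end{equation}
Indeed, by Stirling's formula the ratio $I_{j+1}/I_j$ is bounded, and it tends to $x_0$ for $j=2n_0+o(N)$.

If $s/N\to0$, more is true: the Husimi weight of $\varrho_0$ in $|x-1|>2\epsilon$ is exponentially small for every small $\epsilon>0$. To see this, deform the path of $v$ in Eq.~\eqref{Psi} into the segment $[0,V]$ followed by the ray $V+u\mathbb R_+$, where $e^{-V}=\epsilon^2/4$. On the new path $\int|d\mu|\le e^{o(N)}$.

Each point of the path has either $|x|^2\le1-\epsilon$, or $|x|^2\le1+\epsilon^2/4$ and $|x-1|\le\epsilon$. In the second case the coherent state has Husimi weight at most $e^{-N\epsilon^2}$ in the region considered. By the triangle inequality, the weight of $\Psi$ there is at most $e^{2N(1-\epsilon^2/4)+o(N)}$. On the other hand, $\|\Psi\|^2\simeq Z/2\ge e^{2N-o(N)}$ by Eq.~\eqref{Zlow}.

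\section{MOTION OF THE HUSIMI DISTRIBUTION}\label{AppC}

We write $\Pr$ and $\langle\cdot\rangle$ for probabilities and averages in the positive distribution $\bra\alpha\rho\ket\alpha/\pi$. Thus $\langle v\rangle=\Tr(\rho\hat v)$, where $\hat v=\int v\ket\alpha\bra\alpha d^2\alpha/\pi$. By continuity in the trace norm, it suffices to treat states with finite moments.

The products $a\hat v$, $\hat va^\dagger$, $a^\dagger\hat v$ and $\hat va$ correspond to $\alpha v$, $\alpha^*v$, $(\alpha^*-\partial_\alpha)v$ and $(\alpha-\partial_{\alpha^*})v$. So $\cL^\dagger$ acts on $v$ as $N$ times a quartic polynomial in $z$, $z^*$, $N^{-1}\partial_z$ and $N^{-1}\partial_{z^*}$. It annihilates constants, and its leading term is the drift. Hence
\begin{equation}\label{husimi}
\frac{d}{dt}\langle v\rangle=\langle\partial_tv+A\cdot\nabla v+\mathcal Rv\rangle,\qquad
|\mathcal Rv|\le C(1+|z|^2)\Big(\frac{|\nabla v|}{N}+\sum_{j=2}^4\frac{|\nabla^jv|}{N^{j-1}}\Big).
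\end{equation}

Let $L=N^\sigma$ with a fixed $\sigma\in(0,1)$. Let $Q$ project on the Fock states with $n\le L$, displaced to $\alpha_0$. If $v$ is the indicator of $|\alpha-\alpha_0|^2\le L/2$, then $\hat v$ is diagonal in the displaced basis, with entries $\int_0^{L/2}y^ne^{-y}dy/n!$. It follows that
\begin{equation}\label{QPr}
\Tr(\rho Q)\ge\Pr\left(|\alpha-\alpha_0|^2\le L/2\right)-e^{-cL}.
\end{equation}

\subsection{Capture by the wells}

We show that for any sequence of initial states, the time average $\bar\rho=N^{-1}\int_0^N\rho_t\,dt$ satisfies
\begin{equation}\label{capture}
\Pr\Big(\min_\pm|\alpha\mp\alpha_0|^2\le L/2\Big)\to1 .
\end{equation}
By Eq.~\eqref{husimi}, the state $\bar\rho$ obeys $\langle A\cdot\nabla v+\mathcal Rv\rangle=O(N^{-1}\sup|v|)$. We treat five regions in turn.

(i) \emph{Large amplitudes.} Take a nondecreasing $v(|z|)$ that vanishes for $|z|\le r_0$ and equals $1-1/|z|$ outside the disc $D=\{|z|\le r_0+1\}$. Then $\mathcal Rv=O(1/N)$. Also $A\cdot\nabla v\le0$ everywhere, and $A\cdot\nabla v\le-c$ outside $D$. So $\Pr(z\notin D)=O(1/N)$.

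(ii) \emph{Regular points.} For a smooth bump $g$, take $v=\int_0^{T}g\circ S_t\,dt$, cut off outside $D$. This gives $\langle1_D\,(g\circ S_T-g)\rangle=O(1/N)$. Let $z_*\in D$ be a point that is not fixed by the limiting flow.

If $z_*$ is attracted to $z_0$, let $g$ be a nonincreasing function of $E$, equal to one near $z_0$ and with small support. Then $g\circ S_T-g$ is nonnegative, and it equals one near $z_*$ for large $T$. The same works for $-z_0$. If instead $z_*$ tends to the saddle, its past orbit leaves $D$. For a narrow bump $g$ at $z_*$ and large $T$, we then have $g\circ S_T=0$ on $D$.

In each case a neighborhood of $z_*$ has probability $O(1/N)$. The same therefore holds for every compact set without fixed points.

(iii) \emph{The wells.} Take $v=E$, cut off near $z_0$. With (ii), the contribution of a neighborhood of $z_0$ to $\langle|z-z_0|^2\rangle$ is $O(1/N)$. The part of that neighborhood with $|\alpha-\alpha_0|^2>L/2$ thus has probability $O(1/L)$. The point $-z_0$ is treated in the same way.

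(iv) \emph{The neighborhood of the saddle.} Use smooth local coordinates $(z_1,z_2)$ whose axes are the unstable and stable manifolds. In them, $\partial_t\ln|z_1|\ge c$ and $\partial_t\ln|z_2|\le-c$. For a fixed large $R$, take
\begin{equation}
v=\ln\frac{R^2+Nz_1^2}{R^2+Nz_2^2},
\end{equation}
cut off at a fixed small radius. Then $|v|\le C\ln N$, and by (ii) the cutoff region contributes $o(1)$. Inside it, $\mathcal Rv=O(R^{-2})$ and $A\cdot\nabla v\ge0$, with $A\cdot\nabla v\ge c$ for $|\alpha|\ge R$. So the part with $|\alpha|\ge R$ has probability $O(R^{-2})+o(1)$.

(v) \emph{The region $|\alpha|\le R$.} Let $\cL_{\rm s}$ be the quadratic generator obtained by setting $\eta=U=0$. Put $Y_t=e^{t\cL_{\rm s}^\dagger}(\ket\alpha\bra\alpha)$. This is a Gaussian operator with $0\le Y_t\le1$. For fixed $t$ we have $\|(\cL^\dagger-\cL_{\rm s}^\dagger)Y_t\|=O(1/N)$, and also $\|\cL\bar\rho\|_1\le2/N$. Hence $\Tr\bar\rho(Y_t-Y_0)\to0$.

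Every weak-$*$ limit $\bar\rho_\infty$ of $\bar\rho$ thus satisfies $\bra\alpha\bar\rho_\infty\ket\alpha=\Tr(\bar\rho_\infty Y_t)$. Under $\cL_{\rm s}$ every coherent state spreads without bound, so $Y_t\to0$ weakly as $t\to\infty$. Therefore $\bar\rho_\infty=0$ and $\Pr(|\alpha|\le R)\to0$. Letting $R\to\infty$ proves Eq.~\eqref{capture}.

\subsection{Transport into one well}

Consider either of the following situations:
\begin{itemize}
\item[(a)] $K$ is a compact subset of the half-plane $q>0$, and $1\le R\le\ell_*\sqrt N$, where $\ell_*>0$ is a small constant depending on $K$;
\item[(b)] $K$ is a compact subset of the basin of $z_0$, and $R=\sqrt N$.
\end{itemize}
We show that there is a time $t=O(\ln N)$ such that, for every initial state and every $m$,
\begin{equation}\label{transport}
\Tr[\rho_t(1-Q)]\le C_m\left[\Pr\nolimits_0(\alpha\notin RK)+R^{-m}\right].
\end{equation}

The proof uses nested cutoffs, a standard device of semiclassical analysis. Let $F_t(z)$ exceed $2$ outside a fixed disc. Suppose that on the set $1\le F_t\le2$ it satisfies
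\begin{equation}
(\partial_t+A\cdot\nabla)F_t\le0,\qquad|\nabla^jF_t|\le C\ell_t^{-j}\quad(j\le4),
\end{equation}
with $N^{-1/2}\le\ell_t\le1$ and $\varepsilon=\int dt/(N\ell_t^2)\le C$. Put $\pi_i=\sup_t\Pr_t(F_t\ge2-i/m)$. Apply Eq.~\eqref{husimi} to a smooth function of $F_t$ that rises from zero to one between two neighboring levels. This gives $\pi_i\le\Pr_0(F_0\ge1)+C_m\varepsilon\pi_{i+1}$. After $m$ steps,
\begin{equation}\label{nested}
\Pr\nolimits_t(F_t\ge2)\le C_m\left[\Pr\nolimits_0(F_0\ge1)+\varepsilon^m\right].
\end{equation}
We use this inequality in three consecutive stages. In case (b) the first stage is omitted.

First, let $\ell_t=RN^{-1/2}e^{\Lambda_+t}$. With $q,p$ evaluated at $z$, take
\begin{equation}
F_t=\epsilon\left(\frac q{\ell_t}+\frac{\ell_t}q+\frac{p^2}{\ell_t^2}\right)-C_1\ell_t^2
\end{equation}
for $q>0$, and $F_t=+\infty$ otherwise. For small $\epsilon$ we have $F_0<1$ on $\ell_0K$. As long as $C_1\ell_t^2\le1$, the condition $F_t\le2$ confines $z/\ell_t$ to a fixed compact subset of $q>0$. The linear flow does not increase the bracket, and the cubic terms add $O(\ell_t^2)$. A large $C_1$ compensates them. We stop at $\ell_t=\ell_*$, chosen so small that $\{F_t\le2\}$ lies in the basin of $z_0$. Here $\varepsilon=O(R^{-2})$.

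Second, fix a small $E_0$. A compact subset of the basin enters $\{E<E_0\}$ in a bounded time $T$. Take $F_t=E\circ S_{T-t}/E_0+\Theta(|z|)$, where $\Theta$ is nondecreasing, vanishes on a large disc, and exceeds $2$ farther out. Here $\ell_t=1$ and $\varepsilon=O(1/N)$.

Third, take $F_t=E/\ell_t^2$ with $\ell_t^2=3E_0e^{-ct}$. We stop when $F_t\le2$ implies $|\alpha-\alpha_0|^2\le L/2$. Here $\varepsilon=O(1/L)$. Since $m$ is arbitrary and $R\le\sqrt N$, Eqs.~\eqref{nested} and \eqref{QPr} give Eq.~\eqref{transport}.

\section{COUNTING THE SLOW EIGENVALUES}\label{AppD}

Let $\Pi=(-1)^{\hat n}$. For $\gamma>0$, the generator $\cL^\dagger$ preserves the two sectors $\Pi X\Pi=\pm X$. For $\gamma=0$, it preserves the four sectors $\Pi X=\pm X$, $X\Pi=\pm X$, with independent signs. We work in one sector, assume $|\re\lambda|\le N^{-M}$, and write
\begin{equation}
Y=(\cL^\dagger-\lambda)X,\qquad c_X=\bra{\alpha_0}X\ket{\alpha_0}.
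\end{equation}
We put $\tilde c_X=0$ if $\gamma>0$, and $\tilde c_X=\pm c_X$ if $\gamma=0$ and $\Pi X=\pm X$.

\emph{Slow operators are constant in a well.} For every $m$ there is a $\sigma>0$ such that, for large $N$,
\begin{equation}\label{flat}
\|Q(X-c_X)Q\|+\|Q(\Pi X-\tilde c_X)Q\|\le N^{-m}\|X\|+N^{M+2}\|Y\| .
\end{equation}
To prove this, displace $a\to\alpha_0+a$. The terms of order $\sqrt N$ cancel because $\alpha_0$ is a fixed point, and $\cL=\cL_0+N^{-1/2}\cL_1$. Here $\cL_0$ is a quadratic Lindbladian with loss rate $\gamma+4\eta n_0\ge c$. The remainder $\cL_1$ is polynomial with bounded coefficients, and its values are traceless.

Consider operators whose Fock matrix elements decay faster than any power. Equivalently, their Wigner functions are Schwartz functions. We call a map on this space $O(\epsilon)$ if each seminorm of the image is at most $C\epsilon$ times some seminorm of the argument. The evolution $e^{t\cL_0}$ acts on the Fourier transform of the Wigner function as
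\begin{equation}
\hat W(k)\mapsto\hat W(e^{t\mathsf J^{T}}k)\,e^{-k\cdot\Sigma_tk/2},
\end{equation}
where $\mathsf J$ is the stable Jacobian and $c\min(t,1)\le\Sigma_t\le C$. So $e^{t\cL_0}$ is $O(1)$, and it is $O(e^{-ct})$ on traceless operators, for which $\hat W(0)=0$.

Define $\mathcal G=-\int_0^\infty e^{t(\cL_0-\lambda')}dt$. For $\re\lambda'\ge-N^{-M}$ it is $O(1)$ on traceless operators. For $\re\lambda'>0$ it is $O(1/\re\lambda')$ on all operators. For a perturbation $\mathcal V$ we have
\begin{equation}\label{neumann}
(\cL_0+\mathcal V-\lambda')\sum_{j=0}^{k}(-\mathcal G\mathcal V)^j\mathcal G\omega
=\omega+\mathcal V(-\mathcal G\mathcal V)^k\mathcal G\omega .
\end{equation}

For the first term of Eq.~\eqref{flat}, take $\lambda'=\lambda$, $\mathcal V=N^{-1/2}\cL_1$, and $\omega=\ket n\bra{n'}-\delta_{nn'}\ket0\bra0$ with $n,n'\le L$. The trace of Eq.~\eqref{neumann} with $X$ gives
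\begin{equation}\label{element}
|\Tr(X\omega)|\le C_kL^{C_k}N^{M+1}\left(N^{-k/2}\|X\|+\|Y\|\right).
\end{equation}
The norm of the matrix is at most $L+1$ times its largest entry. It remains to choose $k$ large and then $\sigma$ small. For $\gamma=0$ this also bounds the second term.

For $\gamma>0$ we use the identity $\cL(\omega\Pi)\Pi=\cL\omega-2\gamma a\omega a^\dagger$. After the displacement, the right side minus $\lambda\omega$ takes the form $(\cL_0+\mathcal V-\lambda')\omega$, with
\begin{equation}
\lambda'=\lambda+2\gamma n_0,\qquad\mathcal V=N^{-1/2}(\cL_1+\gamma n_0\cL_2),\qquad\cL_2=O(1).
\end{equation}
Since $\re\lambda'\ge\gamma n_0$, we still have $\mathcal G\mathcal V=O(N^{-1/2})$. Also $\mathcal G=O(N^M)$ and $\mathcal V=O(N^{1/2})$. Take $\omega=\ket n\bra{n'}$ and the trace of Eq.~\eqref{neumann} with $\Pi X$. This gives Eq.~\eqref{element} with $\Pi X$ on the left, and Eq.~\eqref{flat} follows.

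\emph{The value in the well controls the norm.} Choose a state with $|\Tr\rho X|\ge\|X\|/3$. By Eqs.~\eqref{QPr} and \eqref{capture}, there is a time $t\le N$ with $\Tr\rho_t(Q+\Pi Q\Pi)\ge1-o(1)$. The two projectors are asymptotically orthogonal, since $L\ll N$.

Now $\partial_t\Tr\rho_tX=\lambda\Tr\rho_tX+\Tr\rho_tY$, and $|e^{\lambda t}|\to1$. Splitting $X$ into its four blocks between the wells, we obtain
\begin{equation}
\tfrac14\|X\|\le2\|QXQ\|+2\|Q\Pi XQ\|+o(\|X\|)+2N\|Y\| .
\end{equation}
With Eq.~\eqref{flat}, this gives $\|X\|\le C|c_X|+N^C\|Y\|$.

By Eq.~\eqref{quasi}, $\varrho_0$ is exponentially close to its own time average, so it obeys Eq.~\eqref{capture}. Equation~\eqref{local} rules out the well at $-\alpha_0$. Hence $\|\varrho-Q\varrho Q\|_1\to0$, and $\Tr\varrho X=c_X+o(\|X\|)+O(N^C\|Y\|)$. We conclude that
\begin{equation}\label{apriori}
\|X\|\le C|\Tr\varrho X|+N^C\|(\cL^\dagger-\lambda)X\| .
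\end{equation}

\emph{Each sector has one slow eigenvalue.} Write the bound \eqref{quasi} as $\|\cL\varrho\|_1\le\epsilon^2$, with $\epsilon=e^{-cN/2}$. We have $\lambda\Tr\varrho X=\Tr(X\cL\varrho)-\Tr\varrho Y$. For $|\lambda|\ge\epsilon$, Eq.~\eqref{apriori} then gives $\|X\|\le C\|Y\|/\epsilon$. So every eigenvalue in the strip has $|\lambda|<\epsilon$, and the resolvent is at most $C/\epsilon$ on the circle $|\lambda|=\epsilon$.

Suppose that the circle encloses no eigenvalue of the sector. The maximum principle gives $\|(\cL^\dagger)^{-1}\|\le C/\epsilon$. Then $|\Tr\varrho Y|\le C\epsilon\|Y\|$ for all $Y$ in the sector. This fails for the component of $Q$ in the sector, whose trace with $\varrho$ tends to $1/2$ or $1/4$.

On the spectral subspace enclosed by the circle, the Cauchy integral gives $\|\cL^\dagger X\|\le C\epsilon\|X\|$. Equation~\eqref{apriori} at $\lambda=0$ shows that $\Tr\varrho X=0$ implies $X=0$ there. The subspace is thus one-dimensional.

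In the even sectors the eigenoperators are $1$ or $1\pm\Pi$, with eigenvalue zero. For $\gamma>0$ the odd sector is closed under Hermitian conjugation, so its eigenvalue is real. For $\gamma=0$ conjugation exchanges the two odd sectors, so their eigenvalues form a conjugate pair.

\section{CALCULATION OF THE FLUX}\label{AppE}

Let $X$ be the odd slow eigenoperator, normalized by $c_X=1$. For $\gamma=0$ we choose the sector $\Pi X=X$. Thus $\tilde c=\tilde c_X$ equals $0$ for $\gamma>0$ and $1$ for $\gamma=0$. By Appendix~\ref{AppD}, $\|X\|\le C$, $|\lambda|\le e^{-cN}$ and $\Tr\varrho X\to1$.

\emph{Values in the basin of attraction.} In situations (a) and (b) of Appendix~\ref{AppC}, every state satisfies
\begin{equation}\label{commit}
|\Tr\rho X-1|+|\Tr\rho\Pi X-\tilde c|\le C_m\left[\Pr(\alpha\notin RK)^{1/2}+R^{-m}\right].
\end{equation}
For the first term, write $\Tr\rho X=e^{-\lambda t}\Tr\rho_tX$. Replacing $X$ by $QXQ$ costs at most $2\|X\|[\Tr\rho_t(1-Q)]^{1/2}$. Equations~\eqref{transport} and \eqref{flat} then give the bound.

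The second term needs a separate argument only for $\gamma>0$. The block matrix with rows $(\rho,\rho\Pi)$ and $(\Pi\rho,\Pi\rho\Pi)$ is positive, and it stays positive by complete positivity. Hence $e^{t\cL}(\rho\Pi)=\rho_t^{1/2}T\rho_t^{1/2}\Pi$ with $\|T\|\le1$. The same replacement now applies to $\Pi X$.

\emph{The shape near the saddle.} Let $\rho^{\rm s}_t=e^{t\cL_{\rm s}}(\ket\alpha\bra\alpha)$. For fixed $\alpha$ and $t$ we have $\|(\cL-\cL_{\rm s})\rho_t^{\rm s}\|_1=O(1/N)$. Therefore
\begin{equation}\label{duhamel}
f(\alpha,\alpha^*)=\Tr(\rho^{\rm s}_tX)+o(1).
\end{equation}
Let $\hat q=e^{i\varphi/2}a+e^{-i\varphi/2}a^\dagger$ and $R=e^{\Lambda_+t}$. The variance of $\hat q$ starts at one and obeys $\partial_t\mathrm{Var}=2\Lambda_+\mathrm{Var}+\gamma$. So $\hat q/R$ is Gaussian with mean $q(\alpha)$, and its variance tends to $1/\nu$, where
\begin{equation}
\nu=\frac{\Lambda_+}{\cos\varphi},\qquad\frac{\nu}{2-\nu}=\frac{\Lambda_+}{\Lambda_-}.
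\end{equation}
The second moment of the stable quadrature $\hat p$ stays bounded.

Choose a smooth $g$ with compact support in $(0,\infty)$ and $0\le g\le1$. Put
\begin{equation}
V_1=g(\hat q/R)(\rho_t^{\rm s})^{1/2},\qquad V_2=g(\hat q/R)\,\Pi\,(\rho_t^{\rm s})^{1/2}.
\end{equation}
If $g=1$ on a large enough interval, then $V_1+\Pi V_2$ is within any prescribed $\epsilon$ of $(\rho_t^{\rm s})^{1/2}$ in the Hilbert--Schmidt norm, for all $t$.

For a linear combination $V$ of $V_1$ and $V_2$, the variable $\hat q/R$ is confined to the support of $g$, and $\|\hat pV\|_2=O(1)$. By Chebyshev's inequality, $VV^\dagger$ has Husimi weight $O(R^{-2})$ outside $RK$ for a suitable $K$ of type (a). Equation~\eqref{commit} and polarization now show that
\begin{equation}
W=X-(1+\tilde c\,\Pi)\sgn\hat q
\end{equation}
satisfies $\Tr V_i^\dagger WV_j=O(1/R)$ and $\Tr V_i^\dagger\Pi WV_j=O(1/R)$. Since $W$ is odd, $\Tr\rho_t^{\rm s}W=O(1/R)+O(\epsilon)$.

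We insert this in Eq.~\eqref{duhamel} and let $N\to\infty$, then $t\to\infty$, then $\epsilon\to0$. When $\tilde c=1$, the evolution $\cL_{\rm s}$ is unitary and conserves $\Pi\sgn\hat q$. The result is
\begin{equation}\label{limit}
f\to h+\tilde c\,\tilde h,\qquad h=\operatorname{erf}\left(q\sqrt{\nu/2}\right),\qquad q=e^{i\varphi/2}\alpha+e^{-i\varphi/2}\beta .
\end{equation}
A tilde on a symbol denotes multiplication of the operator by $\Pi$ from the left, so that $\tilde f(\alpha,\beta)=e^{-2\alpha\beta}f(\alpha,-\beta)$. We have proved Eq.~\eqref{limit} for $\beta=\alpha^*$. By Eq.~\eqref{symbound} and Vitali's theorem, it holds locally uniformly in $\mathbb C^2$, together with all derivatives.

\emph{Passing to the limit in the flux.} In terms of $\tilde f$, Eq.~\eqref{flux} involves only physical points $\beta=\alpha^*$:
\begin{equation}\label{flux2}
J[X]=2\int_0^\infty\!\xi\,d\xi\,e^{-2\bar b\xi^2}
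\left[\frac{\zeta^{*2}}{\alpha^*}\partial_\alpha\tilde f-\frac{\zeta^2}{\alpha}\partial_\beta\tilde f
-4i\im(\zeta^2)(\tilde f-\tilde c)\right]-\frac{2i\tilde c\im\zeta^2}{\bar b}.
\end{equation}
We used that $X$ is odd, and we integrated the constant $\tilde c$ exactly. At physical points $\tilde f$ and its derivatives are bounded. Also $|\alpha|\ge c\min(\xi,\sqrt N)$, and $\alpha\to\zeta\xi$ at fixed $\xi$. If $\bar b$ has a positive limit, dominated convergence applies directly.

If $\bar b\to0$, then $\kappa_1\to0$ by Eq.~\eqref{uchoice} and $d\ge\delta|s|$. The contour leaves the origin in the direction $\zeta$, which has $q>0$. It then stays in the lobe \eqref{lobe}, which lies in the basin of $z_0$ for the limiting flow. We may thus apply Eq.~\eqref{commit} along the contour, with $R=|\alpha|$ near the origin and $R=\sqrt N$ farther out. Applying it to superpositions of $\ket\alpha$ and $(a^\dagger-\alpha^*)\ket\alpha$ gives
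\begin{equation}
|\tilde f-\tilde c|+|\partial_\alpha\tilde f|+|\partial_\beta\tilde f|\le C_m(1+|\alpha|)^{-m}.
\end{equation}
This dominates the integrand for $\xi\le\sqrt N$. The part $\xi>\sqrt N$ is $O(N^{-m/2}/\bar b)$, which vanishes for $m>2M$. In both cases we may therefore replace $\tilde f$ by $\tilde h+\tilde c\,h$, with an error $o(1)$.

\emph{The Gaussian integrals.} Let $\psi=\arg\zeta+\varphi/2$. From $\bar b=\re(\kappa_1\zeta^2)$ and $\kappa_1=e^{-i\varphi}-\nu\cos\varphi$ we obtain
\begin{equation}\label{trig}
1+\bar b-\nu\sin^2\psi=(2-\nu)\cos^2(\psi-\varphi).
\end{equation}
Moreover, $\cos(\psi-\varphi)>0$. Otherwise we would have $\pi/4<|\arg\zeta|<\pi/2$, with $\varphi$ of the opposite sign. Then $\bar b=(\gamma/2)\re\zeta^2+\sin\varphi\,\im\zeta^2$ would be negative.

The term $\tilde h$ is most easily evaluated in the form \eqref{flux}, with $f=h$ and $q=2i\xi\sin\psi$. By Eq.~\eqref{trig} it contributes
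\begin{equation}\label{J1}
J_1=2\cos(\psi-\varphi)\sqrt{\frac{2\nu}{\pi}}\int_{-\infty}^\infty e^{-2(2-\nu)\xi^2\cos^2(\psi-\varphi)}d\xi
=2\sqrt{\frac{\Lambda_+}{\Lambda_-}} .
\end{equation}
For $\gamma>0$ there is no other term, and Eq.~\eqref{exact} gives Eq.~\eqref{main}.

For $\gamma=0$ we have $\nu=1$ and $\bar b=\sin\varphi\,\im\zeta^2$. The last term of Eq.~\eqref{flux2} is then exactly $-2i/\sin\varphi$. It remains to insert $h-1$ in the integral, where now $q=2\xi\cos\psi$. Equation~\eqref{trig} gives
\begin{equation}
\int_0^\infty e^{-2\bar b\xi^2}\frac{dh}{dq}\,d\xi=\frac1{2\cos(\psi-\varphi)}.
\end{equation}
After one integration by parts, this contribution is
\begin{equation}
J_2=\frac{2i}{\sin\varphi}-\frac{2i}{\cos(\psi-\varphi)}\left[\sin(\psi-\varphi)+\frac{\cos\psi}{\sin\varphi}\right]=2i\tan\frac\varphi2 .
\end{equation}
The last expression also holds at $\varphi=0$, by continuity of the integral. Adding the three terms, we find
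\begin{equation}\label{J0}
J[X]=2-2i\cot\varphi+o(1).
\end{equation}
The contour parameter $u$ has dropped out of Eqs.~\eqref{J1} and \eqref{J0}, as it must.

If $\varphi$ has a nonzero limit, Eq.~\eqref{exact} and $\Tr\varrho X\to1$ complete the calculation. If $\varphi\to0$, then $|\cot\varphi|$ can be as large as $N^M$, and the trace is needed more accurately. In that case $s/N\to0$, so $\varrho_0$ is exponentially concentrated near $z_0$ by Appendix~\ref{AppB}. Equation~\eqref{commit} gives $\Tr\varrho X=1+O(N^{-m})$ for every $m$. In both cases
\begin{equation}
\lambda=-\frac{2|\kappa_2|}{Z}\left[1-i\cot\varphi+o(1)\right].
\end{equation}
Since $|\cot\varphi|\ge c$, the real and imaginary parts of this expression prove Eqs.~\eqref{main} and \eqref{Omega}.

\end{document}
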